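\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\referenza}{}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thm*}{Theorem \referenza}
\newtheorem*{cor*}{Corollary \referenza}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Dg}{\mathbb{D}\mathfrak{g}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
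\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\DeclareMathOperator{\imm}{im}
\DeclareMathOperator{\re}{Re}

\title[Generalized complex cohomologies of nilmanifolds]{Generalized complex cohomologies of nilmanifolds and elliptic subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Angella, Calamai, and Kasuya that invariant forms compute the generalized Dolbeault and Bott-Chern cohomologies of certain nilmanifolds. The proof uses only the Hodge theorem and linear algebra, and it works for every left-invariant generalized complex structure.
\end{abstract}

\maketitle

\section*{Introduction}

Complex and symplectic structures are the two extreme cases of the generalized complex structures of N. Hitchin and M. Gualtieri \cite{hitchin, gualtieri}. On a manifold $M$ of dimension $2n$, such a structure grades the complex differential forms as $\bigoplus_{j=-n}^{n}\cU^j$ and splits $d$ into two anticommuting differentials, $\del\colon\cU^j\to\cU^{j+1}$ and $\delbar\colon\cU^j\to\cU^{j-1}$. Their cohomologies $GH_{\del}(M)$ and $GH_{\delbar}(M)$ are the generalized Dolbeault cohomologies. The Bott-Chern and Aeppli versions are
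\[
GH_{BC}(M):=\frac{\ker\del\cap\ker\delbar}{\imm\del\delbar}
\qquad\text{and}\qquad
GH_{A}(M):=\frac{\ker\del\delbar}{\imm\del+\imm\delbar}\;.
\]

Throughout, $G$ is a connected simply-connected nilpotent Lie group with Lie algebra $\g$, and $M=\Gamma\backslash G$ is its compact quotient by a lattice. If the structure is left-invariant, then the invariant forms make up a finite-dimensional sub-complex $(\fU^\bullet,\del,\delbar)$, whose cohomologies we denote by $GH_{\sharp}(\g)$. We prove the following.

\renewcommand{\referenza}{\ref{thm:main}}
\begin{thm*}
For every left-invariant generalized complex structure on $M$, the inclusion $\fU^\bullet\to\cU^\bullet$ induces isomorphisms $GH^\bullet_{\sharp}(\g)\cong GH^\bullet_{\sharp}(M)$ for $\sharp\in\{\delbar,\del,BC,A\}$.
\end{thm*}

This contains the main result of D. Angella, S. Calamai, and H. Kasuya \cite[Theorem 5.3, Corollary 5.4]{ack}. They treat $\sharp\in\{\delbar,\del,BC\}$ for the structure built from an ideal $\h\subset\g$ such that:
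\begin{enumerate}
\item $\h$ is rational with respect to $\Gamma$;
\item $\g/\h$ carries a complex structure $J$;
\item some closed $\omega\in\wedge^2\g^*$ is non-degenerate on $\h$;
\item invariant forms compute the Dolbeault cohomology of $(\Gamma H\backslash G,J)$, where $H=\exp\h$.
\end{enumerate}
Their proof constructs a Leray spectral sequence for $M\to\Gamma H\backslash G$ and compares it with a Hochschild-Serre spectral sequence. It uses K. Nomizu's theorem \cite{nomizu} on the fibres, an extension of (4) to polyvector fields and nilpotent coefficients on the base, and a comparison theorem for Bott-Chern cohomology.

Condition (4) was long known only in special cases, see, e.g., \cite{cfgu, console-fino, frr}. Recently K. Hasegawa, L. Sillari, and A. Tomassini \cite{hst} showed that it always holds, by means of a polynomial uniformization of $(G,J)$, H\"ormander's estimates, and the cohomology of unipotent algebraic groups. We use none of these results. Their theorem is the case of Theorem \ref{thm:main} in which the structure is complex, so it too receives a short proof.

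\medskip

The argument is as follows. The $i$-eigenspace $\fL$ of the structure is a subalgebra of the nilpotent Lie algebra $(\g\ltimes\g^*)_\C$, and it is \emph{elliptic}: together with its conjugate, it spans the whole algebra. We must show that $\fL$ has no cohomology with values in the functions of mean zero. We prove this for all elliptic subalgebras $\fa$, by induction on the codimension. If $X\notin\fa$ normalizes $\fa$, then the inductive hypothesis for $\fa+\C X$ makes $X$ injective on the cohomology of $\fa$. On the other hand, every complex multiple of $X$ is real modulo $\fa$, and a real element acts as a skew-adjoint operator plus a nilpotent one. This rules out non-zero eigenvalues, so the cohomology vanishes.

The core of the proof is Section \ref{sec:elliptic}. Its one analytic input is the Hodge theorem for elliptic complexes. No fibration occurs, so the spectral sequence of \cite[Section 2]{ack}, which concerns general symplectic fibre bundles, is neither used nor reproved.

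\medskip

As a consequence, the hypothesis of the deformation theorem \cite[Theorem 6.2]{ack} is always satisfied.

\renewcommand{\referenza}{\ref{cor:def}}
\begin{cor*}
Sufficiently small deformations of a left-invariant generalized complex structure on $M$ are equivalent to left-invariant ones.
\end{cor*}

Section \ref{sec:kt} contains an example for which (1) fails.

\medskip

Several ingredients are borrowed. Splitting off the invariant forms by averaging is standard, see \cite{console-fino, ack}. Passing from a Lie algebra to an ideal of codimension one is J. Dixmier's method \cite{dixmier}, a special case of \cite{hochschild-serre}. Elliptic subalgebras come from the theory of involutive structures; see \cite{jahnke} for compact groups. Proposition \ref{prop:full} is a form of Nomizu's theorem. The passage from Dolbeault to Bott-Chern cohomology is an easy case of a known principle \cite{angella, angella-kasuya, stelzig}. What is new, to our knowledge, is the induction through elliptic subalgebras with its eigenvalue argument, and the resulting generality of Theorem \ref{thm:main}.

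\section{Generalized complex structures and Lie algebra cochains}\label{sec:prelim}

For a complex Lie algebra $\fa$ and an $\fa$-module $W$, let $C^q(\fa,W)=W\otimes\wedge^q\fa^*$ be the Chevalley-Eilenberg complex, with differential $d_\fa$ and cohomology $H^q(\fa,W)$. Suppose that $X$ belongs to a Lie algebra which contains $\fa$ and acts on $W$, and that $[X,\fa]\subset\fa$. Then
\[
(\Theta_X\alpha)(v_1,\dots,v_q):=X\big(\alpha(v_1,\dots,v_q)\big)-\sum_{j}\alpha(v_1,\dots,[X,v_j],\dots,v_q)
\]
defines an operator which commutes with $d_\fa$ and is linear in $X$. We write
\begin{equation}\label{eq:theta}
\Theta_X=X+N_X\;,
\end{equation}
where $X$ acts on the factor $W$ and $N_X$ acts on the factor $\wedge^q\fa^*$. The two summands commute, and $N_X$ is nilpotent if $\operatorname{ad}X$ is. For $X\in\fa$ we have Cartan's formula
\begin{equation}\label{eq:cartan}
\Theta_X=d_\fa i_X+i_Xd_\fa\;,
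\end{equation}
so in that case $\Theta_X$ is zero on cohomology.

\medskip

Let $\dim\g=2n$. On invariant sections of $TM\oplus T^*M$, the Courant bracket is the bracket
\[
[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\mathcal L_Y\xi
\]
of the semidirect product $\Dg=\g\ltimes\g^*$. This Lie algebra is nilpotent, because $\g$ is nilpotent and acts nilpotently on the abelian ideal $\g^*$. It acts on the complex-valued functions $\Cinf(M)$ through the projection $\Dg\to\g$. There is also the Clifford multiplication on forms, $(X+\xi)\cdot\phi=i_X\phi+\xi\wedge\phi$.

A left-invariant generalized complex structure on $M$ amounts to a subalgebra $\fL\subset\Dg_\C$ which is isotropic for the natural pairing and satisfies $\fL\oplus\overline{\fL}=\Dg_\C$. We recall the basic facts from \cite{gualtieri}. The elements of $\wedge^\bullet\g^*_\C$ annihilated by $\fL$ form a line $\C\rho$. Clifford multiplication on $\rho$ is an isomorphism $\wedge^\bullet\overline{\fL}\to\wedge^\bullet\g_\C^*$, under which $\fL\cong\overline{\fL}^{\,*}$ acts by contraction. One sets
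\[
\fU^{n-q}:=\wedge^q\overline{\fL}\cdot\rho\;,\qquad \cU^j:=\Cinf(M)\otimes\fU^j\;.
\]
Then $d=\del+\delbar$ as in the Introduction, and conjugation exchanges $\cU^j$ with $\cU^{-j}$ and $\del$ with $\delbar$.

It follows that the formula
\[
v_q\cdots v_1\cdot\phi=(\Psi\phi)(v_1,\dots,v_q)\,\rho\qquad(v_1,\dots,v_q\in\fL)
\]
defines a $\Cinf(M)$-linear isomorphism $\Psi\colon\cU^{n-q}\to C^q(\fL,\Cinf(M))$. It takes $\fU^{n-q}$ onto $\wedge^q\fL^*$, and $\Psi(v\cdot\phi)=i_v\Psi\phi$ for $v\in\fL$. The next statement is known \cite{cavalcanti-gualtieri, gualtieri}. We include the verification; compare \cite[Section 2]{pmcm}.

\begin{prop}\label{prop:dict}
We have $\Psi\delbar=d_\fL\Psi$.
\end{prop}

\begin{proof}
For $v=X+\xi\in\fL$, put $D_v\phi:=d(v\cdot\phi)+v\cdot d\phi=\mathcal L_X\phi+d\xi\wedge\phi$. Cartan calculus gives
\begin{equation}\label{eq:comm}
D_v(w\cdot\phi)-w\cdot D_v\phi=[v,w]\cdot\phi\qquad(w\in\fL)\;.
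\end{equation}
So $\fL$ annihilates $D_v\rho$, that is, $D_v\rho\in\C\rho$. But $D_v$ is nilpotent on $\wedge^\bullet\g^*_\C$, since $\mathcal L_X$ is nilpotent and preserves the degree, while $d\xi\wedge$ raises it. Hence $D_v\rho=0$, and $D_v(f\rho)=(Xf)\rho$ for all functions $f$.

Take $\phi\in\cU^{n-q}$ and apply $v_q\cdots v_1$ to $D_v\phi$. By \eqref{eq:comm}, the result is $(\Theta_v\Psi\phi)(v_1,\dots,v_q)\,\rho$. The terms of $D_v\phi$ involving $\del$ contribute nothing, as they are sent to $\cU^{n+2}=0$. Therefore
\[
\Psi\delbar(v\cdot\phi)+i_v\Psi\delbar\phi=\Theta_v\Psi\phi\;.
\]
By induction on $q$, the first term is $d_\fL i_v\Psi\phi$ (both vanish for $q=0$). Now \eqref{eq:cartan} gives $i_v\Psi\delbar\phi=i_vd_\fL\Psi\phi$ for all $v\in\fL$.
\end{proof}

\section{Cohomology of elliptic subalgebras on nilmanifolds}\label{sec:elliptic}

In this section, $\n$ is a real nilpotent Lie algebra with a surjective homomorphism $\pi\colon\n\to\g$, through which it acts on $\Cinf(M)$. We will apply the results to $\n=\Dg$. The lower central series is denoted by $\n_1=\n$, $\n_{k+1}=[\n,\n_k]$.

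Since $G$ is unimodular, invariant vector fields preserve the invariant volume form of $M$. So the elements of $\n$ are skew-adjoint for the $L^2$-product, and we have an orthogonal splitting of $\n$-modules
\begin{equation}\label{eq:split}
\Cinf(M)=\C\oplus V\;,\qquad V:=\Big\{f\;\Big|\;\int_Mf=0\Big\}\;.
\end{equation}

Call a complex subalgebra $\fa\subset\n_\C$ \emph{elliptic} if $\fa+\overline{\fa}=\n_\C$. Since $a+\overline b=(a-b)+(b+\overline b)$, such a subalgebra satisfies
\begin{equation}\label{eq:real}
\n_\C=\fa+\n\;.
\end{equation}

The complex $C^\bullet(\fa,\Cinf(M))$ is then elliptic. Indeed, its symbol at a real covector $0\neq\xi\in\g^*$ is, up to a constant, exterior multiplication by $(\xi\circ\pi)|_\fa$. This is non-zero, for otherwise $\xi\circ\pi$ would vanish on $\fa+\overline\fa$.

Choose any Hermitian products on the spaces $\wedge^q\fa^*$. If $\{Y_j\}$ is a basis of $\n$, then $d_\fa$ and its formal adjoint have the form
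\begin{equation}\label{eq:form}
d_\fa=\sum_jY_j\otimes A_j+1\otimes B\;,\qquad
d_\fa^*=-\sum_jY_j\otimes A_j^*+1\otimes B^*\;,
\end{equation}
with $A_j,B\in\operatorname{End}(\wedge^\bullet\fa^*)$. Both respect \eqref{eq:split}. So the Hodge theorem for elliptic complexes on a compact manifold \cite[Chapter IV, Section 5]{wells} gives:
\begin{quote}
\emph{The space $\cH^q$ of cochains in $C^q(\fa,V)$ killed by $d_\fa$ and $d_\fa^*$ is finite-dimensional, and it maps isomorphically onto $H^q(\fa,V)$.}
\end{quote}
The elements of $\cH^q$ are called harmonic. They are orthogonal to the exact cochains.

\begin{prop}\label{prop:full}
We have $H^\bullet(\n_\C,V)=0$.
\end{prop}

\begin{proof}
Take $\fa=\n_\C$ and suppose that $\cH:=\cH^q\neq0$. Let $\n$ act on cochains through the factor $V$. A function in $V$ killed by $\n$ is constant, hence zero. So there is a largest $k$ with $\n_k\cH\neq0$. Pick $X\in\n_k$ with $X\cH\neq0$.

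The brackets $[Y_j,X]\in\n_{k+1}$ kill $\cH$. By \eqref{eq:form}, it follows that $X\cH\subset\cH$. As a non-zero skew-adjoint operator on $\cH$, the element $X$ has an eigenvector $\alpha\neq0$ with eigenvalue $\lambda\neq0$. By \eqref{eq:theta},
\[
(\Theta_X-\lambda)^m\alpha=N_X^m\alpha=0\qquad\text{for large }m\;.
\]
Since $\Theta_X$ is zero on cohomology, $\lambda^m[\alpha]=0$. This is impossible, because $\alpha$ is harmonic and non-zero.
\end{proof}

\begin{thm}\label{thm:vanishing}
For every elliptic subalgebra $\fa\subset\n_\C$, we have $H^\bullet(\fa,V)=0$.
\end{thm}

\begin{proof}
We use induction on the codimension of $\fa$, starting from Proposition \ref{prop:full}. Let $\fa\neq\n_\C$. Take the largest $k$ with $\n_k\not\subset\fa$, and pick $X\in\n_k\setminus\fa$. Then $[X,\fa]\subset\fa$, so $\fb:=\fa\oplus\C X$ is an elliptic subalgebra. By induction, $H^\bullet(\fb,V)=0$.

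\smallskip

\emph{The operator $\Theta_X$ is injective on $H^q(\fa,V)$.} Suppose that $d_\fa\alpha=0$ and $\Theta_X\alpha=d_\fa\beta$. Define $\gamma\in C^q(\fb,V)$ by $\gamma|_\fa=\alpha$ and $(i_X\gamma)|_\fa=\beta$. By \eqref{eq:cartan} for $\fb$,
\[
(d_\fb\gamma)|_\fa=d_\fa\alpha=0\;,\qquad
(i_Xd_\fb\gamma)|_\fa=\Theta_X\alpha-d_\fa\beta=0\;.
\]
Thus $\gamma$ is closed, hence exact, and so is its restriction $\alpha$.

\smallskip

\emph{The operator $\Theta_X$ has no non-zero eigenvalue on $H^q(\fa,V)$.} Suppose that $\Theta_Xc=\lambda c$ with $\lambda\neq0$. By \eqref{eq:real}, we can write $\lambda^{-1}X=Z+Y$ with $Z\in\fa$ and $Y\in\n$. Then $Y$ normalizes $\fa$, and $\Theta_Yc=c$ because $\Theta_Zc=0$.

As $N_Y$ is nilpotent, $\wedge^q\fa^*$ has a Hermitian product for which $\|N_Y\|\leq\frac12$: rescale a Jordan basis and declare it orthonormal. Let $\alpha$ be the harmonic representative of $c$ for this product. Then $\Theta_Y\alpha-\alpha$ is exact, hence orthogonal to $\alpha$. Since $Y$ is skew-adjoint,
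\[
\|\alpha\|^2=\re\,(\Theta_Y\alpha,\alpha)=\re\,(N_Y\alpha,\alpha)\leq\tfrac12\|\alpha\|^2\;.
\]
Therefore $c=0$.

\smallskip

So $\Theta_X$ has no eigenvalue at all on the finite-dimensional complex vector space $H^q(\fa,V)$, which must then be zero.
\end{proof}

\section{Generalized cohomologies of left-invariant structures}\label{sec:main}

\begin{thm}\label{thm:main}
For every left-invariant generalized complex structure on $M$, the inclusion $\fU^\bullet\to\cU^\bullet$ induces isomorphisms $GH^\bullet_{\sharp}(\g)\cong GH^\bullet_{\sharp}(M)$ for $\sharp\in\{\delbar,\del,BC,A\}$.
\end{thm}

\begin{proof}
Put $\cV^j:=V\otimes\fU^j$. The splitting \eqref{eq:split} gives $\cU^\bullet=\fU^\bullet\oplus\cV^\bullet$. Both summands are graded and stable under $d$, hence under $\del$ and $\delbar$. We must show that the four cohomologies of $\cV^\bullet$ vanish.

By Proposition \ref{prop:dict}, $(\cV^{n-\bullet},\delbar)\cong C^\bullet(\fL,V)$. This complex is exact by Theorem \ref{thm:vanishing}, since $\fL$ is elliptic in $\Dg_\C$. By conjugation, $(\cV^\bullet,\del)$ is exact too.

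For Aeppli cohomology, we use induction on $j$, noting that $\cV^j=0$ for $j<-n$. Let $\psi\in\cV^j$ satisfy $\del\delbar\psi=0$. Then $\delbar\psi=\del\chi$ for some $\chi\in\cV^{j-2}$, and $\del\delbar\chi=-\delbar\del\chi=0$. By induction $\chi=\del a+\delbar b$, so $\delbar\psi=\del\delbar b$. Thus $\psi+\del b$ is $\delbar$-closed, hence $\delbar$-exact, and $\psi\in\imm\del+\imm\delbar$.

For Bott-Chern cohomology, let $\phi\in\cV^j$ be killed by $\del$ and $\delbar$. Write $\phi=\del\psi$. Then $\del\delbar\psi=0$, so $\psi=\del a+\delbar b$ by the Aeppli case, and $\phi=\del\delbar b$.
\end{proof}

Let $L=M\times\fL$ be the $i$-eigenbundle. Its Lie algebroid complex $(\Cinf(\wedge^\bullet L^*),d_L)$ is $C^\bullet(\fL,\Cinf(M))$. We obtain \cite[Theorem 5.3, Corollary 5.4]{ack}, without conditions (1) and (4).

\begin{cor}\label{cor:ack}
Let $\h\subset\g$ be an ideal satisfying conditions {\rm(2)} and {\rm(3)} of the Introduction, and let $\theta_1,\dots,\theta_k$ be a basis of the $(1,0)$-forms of $\g/\h$. Give $M$ the generalized complex structure defined by $\rho=e^{i\omega}\wedge\theta_1\wedge\dots\wedge\theta_k$. Then $\wedge^\bullet\fL^*\to\Cinf(\wedge^\bullet L^*)$ is a quasi-isomorphism, and invariant forms compute $GH_{\delbar}(M)$, $GH_{\del}(M)$, and $GH_{BC}(M)$.
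\end{cor}

\begin{proof}
The structure is left-invariant, so Theorem \ref{thm:main} applies. The first assertion is the case $\sharp=\delbar$, transported by $\Psi$.
\end{proof}

For a complex structure, $\cU^j$ is the sum of the spaces of $(p,q)$-forms with $p-q=j$, and $\delbar$ is the Dolbeault operator. In that case Theorem \ref{thm:main} gives \cite[Theorem 1.1]{hst}.

\section{Small deformations}

The stability theorem \cite[Theorem 6.1]{ack} says that the isomorphism for $GH_{\delbar}$ persists under small left-invariant deformations. This is now a special case of Theorem \ref{thm:main}. For arbitrary deformations, we follow the argument of \cite[Theorem 2.6]{rollenske} and \cite[Theorem 6.2]{ack}.

\begin{cor}\label{cor:def}
Sufficiently small deformations of a left-invariant generalized complex structure on $M$ are equivalent to left-invariant ones.
\end{cor}

\begin{proof}
Fix an invariant Hermitian metric on $L$, and let $\mathsf G$ be the Green operator of the Laplacian of $d_L$. By Gualtieri's deformation theorem \cite[Section 5]{gualtieri}, every sufficiently small deformation is equivalent to the graph of a Maurer-Cartan solution $\epsilon=\sum_{r\geq1}\epsilon_r\in\Cinf(\wedge^2L^*)$. In this convergent series, $\epsilon_1$ is harmonic, and $\epsilon_r$ is a linear combination of the terms $d_L^*\mathsf G[\epsilon_s,\epsilon_{r-s}]$, $0<s<r$, where the bracket is the Schouten bracket.

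By Theorem \ref{thm:vanishing}, $\epsilon_1\in\wedge^2\fL^*$. The operators $d_L^*$ and $\mathsf G$ respect \eqref{eq:split}, and brackets of invariant sections are invariant. So every $\epsilon_r$ lies in the finite-dimensional space $\wedge^2\fL^*$, and so does $\epsilon$.
\end{proof}

\section{Example: irrational structures on the Kodaira-Thurston manifold}\label{sec:kt}

Let $\g$ have a basis $X_1,\dots,X_4$ whose only non-trivial bracket is $[X_1,X_2]=X_3$, with dual basis $x_1,\dots,x_4$. Let $\Gamma$ be a lattice for which this basis is rational. For $s\in\R$, set
\[
\theta:=x_1+i(x_4-sx_2)\;,\qquad \rho:=e^{ix_2\wedge x_3}\wedge\theta\;.
\]
The case $s=0$ is studied in \cite[Section 7]{ack}. The ideal attached to $\rho$ is $\h=\g\cap\ker\theta=\langle X_2+sX_4,X_3\rangle$. For $s\notin\Q$ it is not rational, and its leaves are not the fibres of a fibration.

The algebra $\fL$ is spanned by $\theta$ and
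\[
v_1=X_1+iX_4\;,\qquad v_2=X_2+sX_4-ix_3\;,\qquad v_3=X_3+ix_2\;,
\]
and its only non-trivial bracket is $[v_1,v_2]=v_3$. So $\fL\cong\g_\C$, and Theorem \ref{thm:main} gives, for every $s$,
\[
\big(\dim GH^{j}_{\delbar}(M)\big)_{j=2,1,0,-1,-2}=(1,3,4,3,1)\;.
\]
(For $s=0$, the list in the arXiv version of \cite{ack} omits the classes of $(x_1+ix_4)\wedge x_2$ in degree $1$ and of $(x_1-ix_4)\wedge x_3$ in degree $-1$.)

\end{document}
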